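\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\title{A Direct Lyapunov Proof of Orbital Stabilization\\ by Dynamic Virtual Holonomic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammadi, Maggiore, and Consolini stabilize a closed orbit of an underactuated mechanical system, together with a constraint manifold containing it, by letting a double integrator translate a virtual holonomic constraint. Their proof passes through a transverse normal form, a linearization theorem for closed orbits, and a reduction theorem for set stability. We give an elementary proof that needs none of these. The balance of the virtual energy is written exactly as a linear equation with state-dependent coefficients, and the Riccati matrix of the controller then gives a Lyapunov function by continuity. The proof shows that the orbit is exponentially stable. Three details of the controller printed in the arXiv text must be corrected, and an example shows that each correction is necessary.
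\end{abstract}

\noindent\emph{Key words:} virtual holonomic constraints; orbital stabilization; Lyapunov functions.

\bigskip

A virtual holonomic constraint (VHC) uses feedback to confine a mechanical system to a curve in its configuration space. When exactly one degree of freedom is unactuated, this takes up all the inputs, and none is left to select a periodic motion along the curve. Mohammadi, Maggiore, and Consolini~\cite{MMC} recover an input by translating the curve with the output of a double integrator. Their main theorem~\cite[Section~5]{MMC} states that a periodic Riccati design for this input makes both the moving constraint and a chosen closed orbit asymptotically stable.

\textbf{Contributions of the paper.} We give a short, self-contained proof of that theorem. It rests on the observation that, on the constraint manifold, the vector formed by the energy error and the integrator state obeys an \emph{exact} equation $\dot z=Gz$, with $G$ a continuous function of the state. The derivative of the Riccati quadratic form is then itself a quadratic form in $z$, and its sign need only be checked on the orbit, where it is read off the Riccati equation. Adding a quadratic form in the constraint error finishes the proof. It also yields exponential stability of the orbit, which is mentioned without proof in~\cite{MMC}. The theorem is proved with three corrections to the printed controller (Remark~\ref{rem:corr}), without which it is false. All references to~\cite{MMC} are to its arXiv text.

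\textbf{Relevant literature.} Regular VHCs and their virtual energy are studied in~\cite{MC,MMC17}. Using a first integral of the reduced dynamics as an error variable, and computing its derivative under forcing, goes back to Shiriaev, Perram, and Canudas-de-Wit~\cite{SPC}. Transverse linearization is developed in~\cite{Hale,HC}, and for arbitrary transverse coordinates in~\cite{SS}. Phase-dependent quadratic Lyapunov functions are due to Hauser and Chung~\cite{HC}. Manchester~\cite{Man} points out that a Riccati solution can serve as one, and~\cite{AJP} treats general invariant manifolds. Adding a weighted Lyapunov function of the outputs is a standard device for cascades, applied to periodic orbits in~\cite{AGSG}. These ideas are all used below. What we add is their combination with an exact factorization of the energy balance, which removes the normal form from the argument. We know of no other proof of the theorem of~\cite{MMC}.

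\textbf{Organization.} Sections~\ref{sec:pre} and~\ref{sec:prob} fix the setting, and Sections~\ref{sec:1}--\ref{sec:3} construct the controller and prove the theorem. Section~\ref{sec:disc} compares proofs, and Section~\ref{sec:ex} justifies the corrections. Appendix~\ref{app:A} recalls why the Riccati equation is solvable. Appendix~\ref{app:B}, which the main theorem does not use, applies the same argument to general control-affine systems.

\textbf{Notation.} We write $[\RR]_T$ for the reals modulo $T$, $\col(\cdot)$ for stacked vectors, and $\|x\|_\Gamma$ for the distance from $x$ to a set $\Gamma$. Two nonnegative functions are \emph{comparable} if each is at most a constant multiple of the other. The letters $c$ and $\mu$ denote positive constants that may change between occurrences.

\section{Preliminaries}\label{sec:pre}

The plant is
\begin{equation}\label{eq:plant}
D(q)\ddot q+C(q,\dot q)\dot q+\nabla P(q)=B(q)\tau,\qquad \tau\in\RR^{n-1},
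\end{equation}
where $q$ lies in a product $\cQ$ of $n$ lines and circles. The matrix $D$ is positive definite, $C\dot q$ is the Coriolis term, and $B$ has rank $n-1$ and a nowhere vanishing left annihilator $B^\perp$. The data are smooth, as the smooth feedback of~\cite{MMC} presupposes; finite differentiability is covered in Remark~\ref{rem:reg}.

Let $h(q)=0$ be a \textbf{regular VHC of order $n-1$}: the map $h:\cQ\to\RR^{n-1}$ is such that $dh_qD^{-1}B$ is invertible on $h^{-1}(0)$. As in~\cite{MMC}, this set is a closed curve, parametrized by a diffeomorphism $\sigma:[\RR]_{T_1}\to h^{-1}(0)$. On the \textbf{constraint manifold} $\Gamma=\{(q,\dot q):h(q)=0,\ dh_q\dot q=0\}$ we have $q=\sigma(\theta)$, and $\theta$ obeys the \textbf{reduced dynamics}
\begin{equation}\label{eq:red}
\ddot\theta=\Psi_1(\theta)+\Psi_2(\theta)\dot\theta^2,
\end{equation}
which are the case $s\equiv0$ of~\eqref{eq:ext} below. Put
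\[
M(\theta)=\exp\Big(-2\int_0^\theta\Psi_2\Big),\qquad V(\theta)=-\int_0^\theta\Psi_1M,\qquad E=\tfrac12M(\theta)\dot\theta^2+V(\theta).
\]
The reduced dynamics are \textbf{Lagrangian} if $M$ and $V$ are $T_1$-periodic. Along any $C^2$ curve $\theta(t)$, the relations $M'=-2\Psi_2M$ and $V'=-\Psi_1M$ give
\begin{equation}\label{eq:balance}
\dot E=M\dot\theta\,\big(\ddot\theta-\Psi_1-\Psi_2\dot\theta^2\big).
\end{equation}

Let $f=\col(\dot\theta,\Psi_1+\Psi_2\dot\theta^2)$, and let $\gamma$ be a closed orbit of $f$ with energy $E_0$. Since $\|dE\|=M\|f\|\neq0$ on $\gamma$, the function $|E-E_0|$ is comparable, near $\gamma$, to the distance from $\gamma$. Any regular parametrization $\varphi:[\RR]_{T_2}\to\gamma$ satisfies
\begin{equation}\label{eq:eta}
\varphi'(\vt)=\eta(\vt)f(\varphi(\vt))
\end{equation}
for a nowhere vanishing scalar function $\eta$. Replacing $\vt$ by $-\vt$ if necessary, we take $\eta>0$.

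Set stability is understood as in~\cite{MMC}. A set is \textbf{asymptotically stable} if, for each $\varepsilon>0$, it has a neighbourhood from which every forward complete solution stays within $\varepsilon$ of the set and approaches it. A closed orbit is \textbf{exponentially stable} if all solutions starting near it are forward complete and their distance to it is at most $ce^{-\mu t}$ times the initial distance. A linear periodic system is \textbf{stabilizable} if some continuous periodic linear feedback makes it exponentially stable.

\section{Problem formulation}\label{sec:prob}

Fix $L\in\RR^n$ and append to~\eqref{eq:plant} the double integrator $\ddot s=v$. The state is now $x=(q,\dot q,s,\dot s)$. Define
\[
y=q-Ls,\qquad e=h(y),\qquad \xi=\col(e,\dot e)=\col\big(h(y),dh_y\dot y\big).
\]
The relation $e=0$ is the \textbf{dynamic VHC}, and its constraint manifold is $\bar\Gamma=\{\xi=0\}$. On $\bar\Gamma$ we have $y=\sigma(\theta)$, and we use the coordinates $\nu=(\theta,\dot\theta,s,\dot s)$. The target orbit is
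\[
\bar\gamma=\{\nu\in\bar\Gamma:(\theta,\dot\theta)\in\gamma,\ s=\dot s=0\}.
\]
The problem is to choose $(\tau,v)$ so that both $\bar\Gamma$ and $\bar\gamma$ are asymptotically stable. The state space of the closed loop is the open set on which the feedback is defined.

\textbf{Solution steps.} In Step~1, $\tau$ makes the dynamics of $\xi$ linear and stable. In Step~2, the Riccati design for $v$ provides a Lyapunov function on $\bar\Gamma$. In Step~3, we add to it a quadratic form in $\xi$.

\section{Step 1: Enforcing the dynamic VHC}\label{sec:1}

The matrix $\Delta=dh_yD^{-1}(q)B(q)$ is invertible when $s=0$ and $y\in h^{-1}(0)$. By compactness it remains so for small $s$ and for $y$ near $h^{-1}(0)$. Wherever it is invertible, set
\begin{equation}\label{eq:tau}
\tau^\star(x,v)=\Delta^{-1}\big\{dh_yD^{-1}(C\dot q+\nabla P)+dh_yLv-\cH-k_pe-k_d\dot e\big\},
\end{equation}
where $k_p,k_d>0$ and $\cH_i=\dot y^\top\Hess(h_i)|_y\,\dot y$. Of the stabilizability condition in~\cite{MMC} we need only the lower bound: for some class-$\mathcal K$ function $\alpha$,
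\begin{equation}\label{eq:classK}
\alpha(\|(q,\dot q)\|_\Gamma)\le\|\col(h(q),dh_q\dot q)\|.
\end{equation}

\begin{prop}\label{prop:1}
Let $\tau=\tau^\star(x,v)$, with any feedback $v$. Then $\dot\xi=\Lambda\xi$ for a constant Hurwitz matrix $\Lambda$, and $\bar\Gamma$ is asymptotically stable if~\eqref{eq:classK} holds. The motion on $\bar\Gamma$ is
\begin{equation}\label{eq:ext}
\ddot\theta=\Phi(\nu)+\beta(\nu)v,\qquad\ddot s=v,
\end{equation}
where, with $q=\sigma(\theta)+Ls$ and $\dot q=\sigma'(\theta)\dot\theta+L\dot s$,
\[
\Phi=-\frac{B^\perp(D\sigma''\dot\theta^2+C\dot q+\nabla P)}{B^\perp D\sigma'},\qquad
\beta=-\frac{B^\perp DL}{B^\perp D\sigma'}.
\]
\end{prop}

\begin{proof}
Substituting~\eqref{eq:plant} and~\eqref{eq:tau} into $\ddot e=dh_y(\ddot q-Lv)+\cH$ gives $\ddot e+k_d\dot e+k_pe=0$. Hence $\|\xi(t)\|\le ce^{-\mu t}\|\xi(0)\|$. Moving $(q,\dot q)$ with $(s,\dot s)$ held fixed shows that $\|x\|_{\bar\Gamma}\le\|(y,\dot y)\|_\Gamma$, so $\alpha(\|x\|_{\bar\Gamma})\le\|\xi\|$ by~\eqref{eq:classK}. The sets $\{\|\xi\|<\delta\}$ are neighbourhoods of $\bar\Gamma$, and asymptotic stability follows.

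To obtain~\eqref{eq:ext}, put $\ddot q=\sigma'\ddot\theta+\sigma''\dot\theta^2+Lv$ in~\eqref{eq:plant} and multiply by $B^\perp$. The denominator is not zero. Otherwise $D\sigma'=Bw$ for some $w\ne0$, and then $\Delta w=dh_y\sigma'=0$.
\end{proof}

In the notation of~\cite{MMC}, $\Phi=\Psi_1^s+\Psi_2^s\dot\theta^2+\Psi_3^s\dot\theta\dot s+\Psi_4^s\dot s^2$ and $\beta=\Psi_5^s$.

\section{Step 2: Factoring the energy balance}\label{sec:2}

Let $z=\col(E-E_0,s,\dot s)$. By~\eqref{eq:balance} and~\eqref{eq:ext}, on $\bar\Gamma$ and for small $s$,
\[
\dot E=M\dot\theta\,\big[\Phi(\theta,\dot\theta,s,\dot s)-\Phi(\theta,\dot\theta,0,0)+\beta v\big]
=M\dot\theta\,\big[\phi_1s+\phi_2\dot s+\beta v\big],
\]
where $(\phi_1,\phi_2)=\int_0^1(\partial_s\Phi,\partial_{\dot s}\Phi)(\theta,\dot\theta,rs,r\dot s)\,dr$. Thus, with no remainder,
\begin{equation}\label{eq:exact}
\dot z=\hat A(\nu)z+\hat b(\nu)v,\qquad
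\hat A=\begin{bmatrix}0&M\dot\theta\phi_1&M\dot\theta\phi_2\\0&0&1\\0&0&0\end{bmatrix},\quad
\hat b=\begin{bmatrix}M\dot\theta\beta\\0\\1\end{bmatrix}.
\end{equation}
The controller is designed for the $T_2$-periodic system $dz/d\vt=A(\vt)z+b(\vt)v$ obtained by evaluating these coefficients at $\nu=(\varphi(\vt),0,0)$ and multiplying by $\eta(\vt)$:
\begin{equation}\label{eq:Ab}
A=\eta\hat A=\begin{bmatrix}0&a_{12}&a_{13}\\0&0&\eta\\0&0&0\end{bmatrix},\qquad
b=\eta\hat b=\begin{bmatrix}b_1\\0\\\eta\end{bmatrix}.
\end{equation}
The entries $(a_{12},a_{13},b_1)=\eta M\dot\theta\,(\partial_s\Phi,\partial_{\dot s}\Phi,\beta)$ are those of~\cite[Section~4]{MMC}.

Let $Q(\cdot)$ be continuous, $T_2$-periodic, and positive definite, and let $R>0$. Given a $T_2$-periodic solution $\Pi\succeq0$ of the Riccati equation
\begin{equation}\label{eq:ric}
-\Pi'=A^\top\Pi+\Pi A-R^{-1}\Pi bb^\top\Pi+Q,
\end{equation}
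define
\begin{equation}\label{eq:vbar}
K=-R^{-1}b^\top\Pi,\qquad \bar v(\nu)=K(\pi(\nu))\,z.
\end{equation}
Here $\pi$ is any smooth map from a neighbourhood of $\bar\gamma$ in $\bar\Gamma$ to $[\RR]_{T_2}$ with $\pi(\varphi(\vt),0,0)=\vt$. Up to orientation, the explicit maps $\varphi$ and $\pi$ given in~\cite{MMC} for rotations and oscillations are special cases.

\begin{prop}\label{prop:2}
The matrix $\Pi$ is positive definite. Moreover, there is $\lambda>0$ such that, along~\eqref{eq:ext} with $v=\bar v$, the function $U(\nu)=z^\top\Pi(\pi(\nu))z$ satisfies $\dot U\le-2\lambda\|z\|^2$ near $\bar\gamma$.
\end{prop}

\begin{proof}
Equation~\eqref{eq:ric} can be written as
\begin{equation}\label{eq:lyap}
\Pi'+(A+bK)^\top\Pi+\Pi(A+bK)=-(Q+RK^\top K)\prec0.
\end{equation}
If $\Pi(\vt_0)w=0$, the nonnegative function $w^\top\Pi w$ has a minimum at $\vt_0$, so $w^\top\Pi'(\vt_0)w=0$. Then~\eqref{eq:lyap} forces $w=0$. Hence $\Pi\succ0$.

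By~\eqref{eq:exact}, $\dot z=Gz$ with $G=\hat A+\hat bK(\pi)$. Therefore
\[
\dot U=z^\top S(\nu)z,\qquad S=\dot\pi\,\Pi'(\pi)+G^\top\Pi(\pi)+\Pi(\pi)G,
\]
and $S$ is continuous. At a point $(\varphi(\vt),0,0)$ of $\bar\gamma$ we have $v=0$, so $\dot\nu=(\varphi',0,0)/\eta$ by~\eqref{eq:eta}, and thus $\dot\pi=1/\eta$. At the same point $G=(A+bK)/\eta$. So~\eqref{eq:lyap} gives
\[
S=-(Q+RK^\top K)/\eta\prec0\quad\text{on }\bar\gamma.
\]
Since $\bar\gamma$ is compact, $S\preceq-2\lambda I$ on a neighbourhood of it, for some $\lambda>0$.
\end{proof}

\section{Step 3: Stability of the closed loop}\label{sec:3}

Let $\Theta$ be a smooth map from a neighbourhood of $h^{-1}(0)$ to $[\RR]_{T_1}$ with $\Theta(\sigma(\theta))=\theta$. Extend $\nu$ and $\bar v$ off $\bar\Gamma$ by
\begin{equation}\label{eq:vstar}
\nu(x)=\big(\Theta(y),\,d\Theta_y\dot y,\,s,\,\dot s\big),\qquad v^\star(x)=\bar v(\nu(x)).
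\end{equation}
This feedback is $C^1$, and it is smooth if $Q$ is.

\begin{thm}\label{thm:main}
Let $h(q)=0$ be a regular VHC of order $n-1$ for~\eqref{eq:plant}, and suppose that
\begin{enumerate}[(a)]
\item inequality~\eqref{eq:classK} holds;
\item the reduced dynamics~\eqref{eq:red} are Lagrangian;
\item for the closed orbit $\gamma$, the periodic pair $(A,b)$ in~\eqref{eq:Ab} is stabilizable.
\end{enumerate}
Then, for every $Q$ and $R$ as above,~\eqref{eq:ric} has a $T_2$-periodic solution $\Pi\succeq0$. For any such solution and any $k_p,k_d>0$, the dynamic feedback
\[
\tau=\tau^\star(x,v^\star(x)),\qquad\ddot s=v^\star(x)
\]
makes $\bar\Gamma$ asymptotically stable and $\bar\gamma$ exponentially, hence asymptotically, stable.
\end{thm}

\begin{proof}
The existence of $\Pi$ under (c) is classical and is proved in Appendix~\ref{app:A}. The claim about $\bar\Gamma$ is part of Proposition~\ref{prop:1}.

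Along $h^{-1}(0)$, the kernel of $dh$ is spanned by $\sigma'$, and $d\Theta\,\sigma'=1$. So $(\Theta,h)$ has invertible differential on this compact curve. It is also injective there, hence a diffeomorphism near the curve. It follows that $(\nu,\xi)$ are coordinates near $\bar\gamma$. In them the closed loop reads
\[
\dot\nu=F(\nu,\xi),\qquad\dot\xi=\Lambda\xi,
\]
where $F$ is $C^1$ and $F(\nu,0)$ is the vector field of Proposition~\ref{prop:2}. On a small compact neighbourhood $N$ of $\bar\gamma$ we have $\|dU\|\le c\|z\|$ and $\|F(\nu,\xi)-F(\nu,0)\|\le c\|\xi\|$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:Udot}
\dot U=dU\,F(\nu,0)+dU\,[F(\nu,\xi)-F(\nu,0)]\le-2\lambda\|z\|^2+c_0\|z\|\|\xi\|.
\end{equation}
Let $X\succ0$ solve $\Lambda^\top X+X\Lambda=-I$, and put
\[
W=U+\Big(1+\frac{c_0^2}{4\lambda}\Big)\,\xi^\top X\xi.
\]
Since $c_0\|z\|\|\xi\|\le\lambda\|z\|^2+c_0^2\|\xi\|^2/(4\lambda)$, we get $\dot W\le-\lambda\|z\|^2-\|\xi\|^2$ on $N$. For $N$ small, the functions $W$, $\|z\|^2+\|\xi\|^2$, and $\|x\|_{\bar\gamma}^2$ are comparable on $N$, so $\dot W\le-\mu W$. A solution starting in $N$ with $W<\min_{\partial N}W$ therefore never leaves $N$, and it satisfies $\|x(t)\|_{\bar\gamma}\le ce^{-\mu t/2}\|x(0)\|_{\bar\gamma}$.
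\end{proof}

\begin{rem}\label{rem:corr}
The controller above differs from the one printed in~\cite{MMC} in three details.
\begin{enumerate}[(i)]
\item The two entries $\eta$ in~\eqref{eq:Ab} are printed there as $1$. The general formula from which~\cite{MMC} derives the pair gives $\eta$.
\item We orient $\varphi$ along the flow. The printed parametrizations of oscillations, and of rotations with $\dot\theta<0$, run against it. Reversing them does not affect assumption (c); see Appendix~\ref{app:A}.
\item In~\eqref{eq:vstar} we use $(y,\dot y)$ where $(q,\dot q)$ is printed. This is needed for $v^\star$ to agree with $\bar v$ on $\bar\Gamma$, as~\cite{MMC} intends.
\end{enumerate}
Section~\ref{sec:ex} shows that $\bar\gamma$ can be unstable if any one of these changes is omitted.\hfill$\triangle$
\end{rem}

\begin{rem}\label{rem:reg}
For asymptotic stability it is enough that $B,B^\perp,\varphi,\pi$ be $C^1$ and $h,\sigma,\Theta,D,P$ be $C^2$. (Second derivatives of $D$ and $P$ already occur in $a_{12}$.) Propositions~\ref{prop:1} and~\ref{prop:2} are unchanged, but $F$ is only continuous. In~\eqref{eq:Udot}, $\|\xi\|$ is then replaced by $m(\|\xi\|)$, where $m$ is a modulus of continuity of $F$. So $\dot U\le-\mu U+c\,m(\|\xi\|)^2$ on $N$, and while a solution is in $N$,
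\[
U(t)\le e^{-\mu t}U(0)+c\int_0^te^{-\mu(t-r)}m(\|\xi(r)\|)^2\,dr.
\]
Because $\xi$ decays exponentially, the right-hand side is uniformly small when $x(0)$ is close to $\bar\gamma$, and it tends to zero.\hfill$\triangle$
\end{rem}

\section{Discussion}\label{sec:disc}

\textbf{Comparison with~\cite{MMC}.} The original proof builds phase and transverse coordinates around the orbit, derives a normal form, rescales the phase, and identifies the linear part by a pseudoinverse computation. It then invokes~\cite[Proposition~1.5]{HC} for stability within $\bar\Gamma$, and the reduction theorem of~\cite{SF,EM} for stability in the whole state space. Here~\eqref{eq:exact} replaces the normal form, the value of $S$ on $\bar\gamma$ replaces the linearization theorem, and~\eqref{eq:Udot} replaces the reduction theorem. We also do not need to know in advance that the Riccati gain is stabilizing.

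\textbf{Comparison with~\cite{HC,Man,AGSG}.} These Lyapunov arguments could be combined into a proof. One would first pass to coordinates in which the phase has unit speed on the orbit, expand the dynamics there, and bound the remainders, and then treat the outputs as in~\cite{AGSG}. We keep the Lyapunov function and the last step. The expansion is unnecessary because~\eqref{eq:exact} is an identity. The phase is never used as a coordinate, and all we need of its dynamics is that $\dot\pi=1/\eta$ on the orbit.

\textbf{Comparison with~\cite{SS,SuF}.} Another route is to compute the characteristic multipliers of the closed loop from a transverse linearization. Surov and Freidovich~\cite{SuF} locate in this way the multipliers associated with the constraint error, and S\ae tre and Shiriaev~\cite{SS} give general formulas. That route ends with the Andronov--Vitt theorem or an equivalent of it. The proof above uses no stability theorem for nonlinear systems.

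\section{Example}\label{sec:ex}

Take $\cQ=[\RR]_{2\pi}\times\RR$, $D=I$, $P=-q_2$, and $B=\col(-q_2,1)$. Let $h=q_2$, $\sigma(\theta)=(\theta,0)$, $\Theta=q_1$, and $L=\col(\ell,1)$. Then~\eqref{eq:ext} is
\[
\ddot\theta=s-(\ell+s)v,\qquad\ddot s=v,
\]
and $E=\dot\theta^2/2$. For $\omega\ne0$, let $\gamma=\{\dot\theta=\omega\}$. The parametrization of~\cite{MMC} is $\varphi(\vt)=(\vt,\omega)$, for which $\eta=1/\omega$. Assumptions (a)--(c) hold. In each case below, $z$ obeys an autonomous equation on $\bar\Gamma$, with linearization
\[
\dot z_1=\omega(z_2-\ell v),\qquad\dot z_2=z_3,\qquad\dot z_3=v.
\]
A closed-loop eigenvalue with positive real part therefore makes $\bar\gamma$ unstable. For a triple integrator with $Q=\diag(1,3,3)$ and $R=1$, equation~\eqref{eq:ric} is solved by
\[
\Pi=\begin{bmatrix}3&3&1\\3&8&3\\1&3&3\end{bmatrix}\succ0,\qquad K=-\begin{bmatrix}1&3&3\end{bmatrix}.
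\]

\emph{Omitting correction} (i). Let $\ell=0$ and $\omega=10$. The printed pair is the triple integrator. With the gain above, the closed loop has characteristic polynomial $(p+1)^3+9$. Two of its roots have real part $9^{1/3}/2-1>0$.

\emph{Omitting correction} (ii). Let $\ell=0$ and $\omega=-1$, so that $\eta=-1$. The Riccati design makes the constant matrix $A+bK$ Hurwitz, but the closed loop linearizes to $\dot z=-(A+bK)z$.

\emph{Omitting correction} (iii). Let $\ell=-4$ and $\omega=1$. With $w=z_1-4z_3$, the vector $(w,z_2,z_3)$ obeys the triple integrator. The weights $z^\top Qz=w^2+3z_2^2+3z_3^2$ and $R=1$ give $\bar v=-(w+3z_2+3z_3)$. The printed extension evaluates $E$ at $\dot q_1=\dot\theta-4\dot s$, which to first order replaces $z_1$ by $z_1-4z_3$. The input becomes $-(w+3z_2-z_3)$, and the characteristic polynomial becomes $p^3-p^2+3p+1$. Its roots sum to $1$.

\section{Conclusions}

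The Riccati equation that defines the controller of~\cite{MMC} also certifies it. Once the energy balance is factored, the Riccati quadratic form plus a quadratic form in the constraint error is a strict Lyapunov function for the orbit, and the convergence is exponential.

\appendix

\section{Solvability of the Riccati equation}\label{app:A}

The following argument is the classical one of Kalman~\cite{Kal}; see~\cite{BCD} for the periodic theory. Let $(A,b)$ be a continuous $T$-periodic pair of any size. Let $J_k(\vt,w)$ be the infimum of $\int_\vt^{kT}(z^\top Qz+R\|v\|^2)$ over trajectories of $z'=Az+bv$ with $z(\vt)=w$.

\begin{lem}\label{lem:ric}
If $\sup_kJ_k(0,w)<\infty$ for every $w$, then~\eqref{eq:ric} has a $T$-periodic solution $\Pi\succeq0$, and $(A,b)$ is stabilizable.
\end{lem}

\begin{proof}
Solve~\eqref{eq:ric} backward from $\Pi_k(kT)=0$. Completing the square gives $w^\top\Pi_k(\vt)w=J_k(\vt,w)$. This lies between $0$ and the cost of $v=0$, so $\Pi_k$ exists for all $\vt\le kT$, and it is nondecreasing in $k$. Using $v=0$ until $\vt=0$ and the optimal input afterwards bounds $\Pi_k$ uniformly on $[-T,0]$. By dominated convergence, the limit $\Pi$ solves~\eqref{eq:ric} on that interval. Since $\Pi_{k+1}(0)=\Pi_k(-T)$, it extends periodically. As in Proposition~\ref{prop:2}, $\Pi\succ0$, and~\eqref{eq:lyap} shows that $K$ is stabilizing.
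\end{proof}

Under assumption (c), a stabilizing feedback has finite total cost, so the lemma applies.

We also check that (c) does not depend on the orientation of $\varphi$. Suppose that the pair~\eqref{eq:Ab} is stabilizable for one orientation, and let $Z$ be a fundamental matrix of $A$. Since $A$ is bounded and strictly upper triangular, $Z^{-1}$ grows at most polynomially. If a row vector $p$ satisfies $pZ^{-1}b\equiv0$ on $[0,\infty)$, then $pZ^{-1}z$ is constant on every trajectory and tends to zero on the stabilized ones, so $p=0$. Hence the controllability Gramian is positive definite on some interval $[0,kT_2]$, and any state can be steered to any other in $k$ periods. The reversed pair $(-A(-\vt),-b(-\vt))$ has the same trajectories, run backward, so it shares this property. Steering to zero bounds its costs, and Lemma~\ref{lem:ric} shows that it is stabilizable.

\section{General control-affine systems}\label{app:B}

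The same factorization proves the general criterion of~\cite[Section~4]{MMC}, in the following form. Consider $\dot x=f(x)+g(x)u$ on a $d$-dimensional submanifold of Euclidean space, with $f$ of class $C^1$ and $g$ locally Lipschitz. Let $\gamma=H^{-1}(0)$ be a closed orbit of $f$, where $H$ is a $C^2$ map into $\RR^{d-1}$ with full rank on $\gamma$. Let $\varphi$ satisfy~\eqref{eq:eta} with $\eta>0$, and let $\pi$ be a $C^1$ extension of $\varphi^{-1}$ to a neighbourhood of $\gamma$. Write $L_f$ and $L_g$ for Lie derivatives and $\dagger$ for the pseudoinverse, and put
\[
A=\eta\,(dL_fH)_\varphi\,dH_\varphi^\dagger,\qquad b=\eta\,L_gH(\varphi).
\]

\begin{prop}
The pair $(A,b)$ is stabilizable if and only if some locally Lipschitz feedback vanishing on $\gamma$ makes $\gamma$ exponentially stable. For every stabilizing gain $K$, the feedback $u=K(\pi(x))H(x)$ makes $\gamma$ exponentially stable.
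\end{prop}

\begin{proof}
The $C^1$ function $L_fH$ vanishes on $\gamma$. Hadamard's lemma, applied in charts that have $H$ among their coordinates, and a partition of unity give $L_fH=\hat A(x)H$ near $\gamma$, with $\hat A$ continuous. Differentiating at points of $\gamma$ gives $dL_fH=\hat A\,dH$ there; compare~\cite{SS}. So $z=H(x)$ satisfies $\dot z=\hat Az+\hat bu$ with $\hat b=L_gH$, and $(A,b)=\eta(\hat A,\hat b)$ on $\gamma$.

Let $K$ be stabilizing, and let $Z(r,\vt)$ be the transition matrix of $A+bK$. Then $\Pi(\vt)=\int_\vt^\infty Z(r,\vt)^\top Z(r,\vt)\,dr$ is periodic and positive definite, and it satisfies~\eqref{eq:lyap} with right-hand side $-I$. The proof of Proposition~\ref{prop:2} gives $\dot U\le-\mu U$ near $\gamma$, with $U$ comparable to $\|x\|_\gamma^2$. This proves exponential stability. Approximating $K$ by a smooth stabilizing gain makes the feedback locally Lipschitz.

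Conversely, let $u$ be a feedback as in the statement, and fix $w$. Take closed-loop solutions $x_\varepsilon$ with $H(x_\varepsilon(0))=\varepsilon w$ and $x_\varepsilon(0)\to\varphi(0)$ as $\varepsilon\to0$. Both $z_\varepsilon=H(x_\varepsilon)/\varepsilon$ and $u_\varepsilon=u(x_\varepsilon)/\varepsilon$ are bounded by $ce^{-\mu t}\|w\|$. On bounded intervals, $x_\varepsilon$ tends uniformly to the periodic solution $x_0$ of $f$ through $\varphi(0)$. By Gronwall's inequality, the solution of $\dot z=\hat A(x_0)z+\hat b(x_0)u_\varepsilon$ starting at $w$ differs from $z_\varepsilon$ by $o(1)$ on such intervals. The substitution $dt=\eta\,d\vt$ turns this system into $(A,b)$. Hence $J_k(0,w)$, with $Q=I$ and $R=1$, is bounded in $k$, and Lemma~\ref{lem:ric} applies.
\end{proof}

The requirement that the feedback vanish on $\gamma$ is not stated in~\cite{MMC}, but it cannot be dropped. For $\dot\vt=1$, $\dot z=-uz$ on a cylinder, the input $u\equiv1$ stabilizes $\{z=0\}$ although $A=b=0$.

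\end{document}
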